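# Exact Universal Conductivity of Weakly Coupled Doped Mott Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-cluster studies of the $t$–$J$ model suggest that its current correlation spectrum is nearly independent of frequency and temperature, and that the large entropy is responsible. We prove a law of this kind in an infinite system. The model is the anisotropic planar $t$–$J$ model at $J=0$, taken to leading order in the interchain hopping $t_\perp$. For every doping and $T\to0$, the interchain conductivity tends to $C_0\tanh(\omega/2T)/\omega$ in every frequency window proportional to $T$. The amplitude $C_0\propto t_\perp^2/\sqrt{\ln(t/T)}$ is obtained exactly, so the resistivity varies as $T\sqrt{\ln(t/T)}$. The amplitude increases strictly with the entropy per spin and vanishes with it. The same function governs the spin response across the chains. The derivation uses no disorder, large-$N$ limit or bosonization.

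## I. Introduction

In the normal state of cuprates the resistivity is close to linear in $T$, and the optical conductivity decays more slowly than a Drude peak. Prelovšek and Jaklič [1] found both features in $t$–$J$ clusters of up to 20 sites, for $T\gtrsim0.1t$. Their current correlation spectrum $C(\omega)$ hardly depends on $\omega$ or $T$, which led them to

$$\sigma(\omega)=\frac{1-e^{-\beta\omega}}{\omega}\,C(\omega),\qquad C(\omega>0)\approx\text{const}. \tag{1}$$

For the local spin susceptibility they found $\tanh(\omega/2T)$ times a $T$-independent spectrum. They attributed both laws to the large entropy, and argued that the spins act on the charge as a random bath in which $J$ plays no direct role.

This leaves three questions.

a) Can such a law hold in an infinite system at $T\ll t$, for spin-1/2 electrons with short-range couplings and no disorder?

b) What is then the exact scaling function, and is its amplitude strictly independent of $T$?

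c) How does the amplitude depend on doping and on entropy?

We answer them for the $J=0$ model on a rectangular lattice,

$$H=-\sum_{j,l,s}\left(t\,c^\dagger_{j+1,l,s}c_{j,l,s}+t_\perp c^\dagger_{j,l+1,s}c_{j,l,s}+\text{H.c.}\right), \tag{2}$$

where double occupancy is excluded, $t>0$, and $l$ labels the chains. We set $e=\hbar=k_B=1$ and take unit lattice spacings. The chemical potentials are given by

$$e^{\beta\mu_s}=p_se^{\beta\mu},\qquad p_{\uparrow,\downarrow}=\frac{1\pm m}{2},\qquad \mu=-2t\cos k_F,\qquad k_F=\pi n .$$

The spin polarization is then $m$, and the density is $n+O(T^2)$.

Let $C(\omega)=\mathrm{Re}\int_0^\infty dt'\,e^{i\omega t'}\langle j_\perp(t')j_\perp\rangle$ be the spectrum per site of the interchain current. We evaluate it at order $t_\perp^2$, that is, in the equilibrium state of uncoupled infinite chains. The first relation in Eq. (1) is the Kubo formula and defines $\sigma$. Our main result is that, for fixed $0<n<1$ and $|m|<1$, and for $T\to0$,

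$$\sigma(\omega)\simeq C_0\,\frac{\tanh(\omega/2T)}{\omega}, \tag{3}$$

$$C_0=\frac{\pi^{7/2}G_B(\tfrac12)^8}{4}\,\frac{\kappa(m)\,t_\perp^2}{n\,t\,\sqrt{\ln(t/T)}},\qquad \kappa(m)=\sum_sp_s\left(\frac{1-p_s}{1+p_s}\right)^2. \tag{4}$$

Here $G_B$ is the Barnes function, the numerical prefactor is $0.2409\ldots$, and $\kappa(0)=1/9$.

The sign $\simeq$ has a precise meaning. For any real $\Omega_1<\Omega_2$, the integrals of the two sides over $\Omega_1T<\omega<\Omega_2T$ have a ratio that tends to one. The window may be arbitrarily narrow, and it may contain $\omega=0$ together with any Drude weight.

## II. Marginal and spin-incoherent liquids

A response proportional to $\tanh(\omega/2T)$ is the hallmark of the **marginal Fermi liquid** [2]. For short-range $t$–$J$ and Hubbard models the evidence for it is numerical. Exact diagonalization relates linear resistivity to an energy-independent current response [3,4], but cannot decide whether the low-$T$ regime survives in the thermodynamic limit [4]. Pelz et al. [5] recently found the scaling function (3) near a critical doping of the Hubbard model. Their result concerns the cluster current in a four-patch dynamical cluster approximation.

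Analytical derivations at low $T$ use Sachdev–Ye–Kitaev (SYK) models, which require infinitely many flavors and random couplings [6]. The spin-1/2 version has infinite-range couplings and is solved numerically [7]. Other controlled expansions need $T$ large compared with the hopping [8], or give the linear term as a correction to a constant [9]. For coupled Luttinger liquids, the leading order in $t_\perp$ gives powers of $\omega$ and $T$ that depend on the interaction [10].

A single chain of Eq. (2) is a **spin-incoherent liquid**. Its wave functions factorize into spin and charge parts [11]. Its Green function has a determinant representation, which can be read as an average over anyons [12]. Cheianov and Zvonarev, and Fiete and Balents, found the local decay $(\tau\ln\tau)^{-1/2}$ with the charge sector at $T=0$ [13]. Bosonization also gives the Gaussian spatial profile, and has been applied to tunneling at finite temperature and field [14]. We build on this picture.

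The new steps here are an exact factorization of the lattice correlator at $T>0$, a proof of its scaling limit with bounds valid at all distances, and the resulting law (3), (4). We know of no earlier proof of such a law for a short-range spin-1/2 model.

## III. Finite temperature method

We need the Green function of one chain,

$$G_s(x,\tau)=\langle c^\dagger_{xs}(\tau)c_{0s}\rangle,\qquad \tau=u\beta,\quad 0<u<1,$$

with the chemical potentials included in the time evolution. It is even in $x$, so we take $x\ge0$.

**Spin trace.** Start from a finite open chain. A state is specified by the occupied sites and the ordered sequence of spins. Hopping preserves the sequence and moves the charges as free spinless fermions $f_j$ [11]. In the trace the spins are independent, with probabilities $p_s$, and the fermions have chemical potential $\mu$.

Let $N_x=\sum_{j\ge x}f_j^\dagger f_j$. The electron removed at $0$ and restored at $x$ moves through $|d|$ places in the sequence, where $d=N_0-N_x(\tau)$. The sequence is reproduced only if the $|d|+1$ spins involved all equal $s$, which has probability $p_s^{|d|+1}$. The time evolution adds a factor $e^{-\tau(\mu_s-\mu)}=p_s^{-u}$.

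With $w=-e^{i\varphi}$, define the free-fermion average

$$g(\varphi)=\big\langle[f_x^\dagger w^{-N_x}](\tau)\;w^{N_0}f_0\big\rangle=\sum_dW_d\,e^{i\varphi d}.$$

Then $G_s=p_s^{1-u}\sum_d(-p_s)^{|d|}W_d$, which is the anyonic representation [12]

$$G_s(x,\tau)=p_s^{1-u}\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\frac{1-p_s^2}{1+2p_s\cos\varphi+p_s^2}\;g(\varphi). \tag{5}$$

The operators $(-1)^{N_x}f_x$ are hard-core bosons, whose imaginary-time evolution has nonnegative matrix elements. Hence $W_d\ge0$, and

$$|g(\varphi)|\le g(i\,\mathrm{Im}\,\varphi). \tag{6}$$

**Determinant.** Identify the one-particle state $|j\rangle$ with $\zeta^j$, where $\zeta=e^{ik}$. Functions of $\zeta$ then act by multiplication. We use

$$\epsilon=-t(\zeta+\zeta^{-1})-\mu,\qquad \theta=(1+e^{\beta\epsilon})^{-1},\qquad B=\zeta^{-x}e^{-\tau\epsilon}.$$

Let $P$ project on $j\ge0$, and put $Q=1-P$ and $U=Q+wP$.

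The second quantization $\mathcal F(A)$ of a matrix $A$ obeys $\mathrm{Tr}\,\mathcal F(A)=\det(1+A)$ and $f_x^\dagger\mathcal F(A)f_0=\partial_\lambda\mathcal F(A+\lambda|x\rangle\langle0|)$. Therefore

$$g=\partial_\lambda\det\left[1-\theta+\theta B^{-1}\left(U^{-1}BU+\lambda|0\rangle\langle0|\right)\right]. \tag{7}$$

We have written Eq. (7) for the infinite chain. To justify the limit, note that conjugation by $U$ changes the hopping matrix on one bond only. By Duhamel's formula, the finite-chain operator minus the identity then converges in trace norm. So $g$ converges to an entire periodic function of $\varphi$, and Eqs. (5) and (6) remain valid.

Now put

$$\gamma=w^{-1}-1,\qquad b=\gamma\theta B^{-1},\qquad a=1+\gamma(1-\theta)=\frac{1-e^{\beta\epsilon-i\varphi}}{1+e^{\beta\epsilon}} .$$

The derivative in Eq. (7) is minus a bordered determinant. Extracting the factor $U$ gives

$$g=\frac1{w-1}\det\left[\hat U\begin{pmatrix}Q+aP+bPB&b|0\rangle\\ \langle0|&0\end{pmatrix}\right], \tag{8}$$

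where a hat extends an operator by $1$ on the extra dimension.

**Contour.** Let $|\mathrm{Re}\,\varphi|<\pi$, and define

$$v=2t\sin k_F,\qquad \delta=T/v,\qquad \nu_\pm=\frac12\pm\frac{\varphi}{2\pi}.$$

We move $\zeta$ to a circle $\mathrm{Im}\,k=y\delta$ with $|\mathrm{Re}\,\varphi|<y<\pi$, and call such circles admissible. On the half circle containing $\pm k_F$, write $k=\pm k_F+\delta\xi$. As $T\to0$ at fixed $\xi$,

$$\beta\epsilon\to\pm\xi,\qquad a\to\text{const}\times\frac{1+e^{\xi-2\pi i\nu_\pm}}{1+e^{\xi}}. \tag{9}$$

Moreover, $|\mathrm{Re}\,\beta\epsilon|\ge c|\xi|-c'$ on the whole half circle, with $c>0$.

For small $T$, therefore, no pole of $\theta$ is crossed, and $a$ has neither zeros nor poles on or between given admissible circles. The move amounts to a similarity transformation that is diagonal in $j$. It preserves all finite sections of the determinant, and hence the determinant itself.

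By Eq. (9), $\ln a$ changes by $-2\pi i\nu_\pm$ across $\pm k_F$. Since $\nu_++\nu_-=1$, the function $\alpha=\zeta a$ has zero winding number. We can thus define

$$\ell=\ln(w\alpha)=\sum_r\ell_r\zeta^r,\qquad \alpha_+=\exp\sum_{r>0}\ell_r\zeta^r,\qquad \alpha_-=\alpha/\alpha_+ .$$

We also introduce the complex measure $d\varrho=-d\ln a/2\pi i$. It has total mass one, and $r\ell_r=-\int\zeta^{-r}d\varrho$ for $r\ne0$.

**Factorization.** We claim the exact identity

$$g=\frac{(-e^{\ell_0})^x}{1-w}\,\exp\Big(\tau\!\int\!\epsilon\,d\varrho\Big)\,E\,\det(1+K), \tag{10}$$

where

$$E=\exp\sum_{r>0}r\,\ell_r\ell_{-r},\qquad K=wP\Phi Q\Psi P,$$

$$\Phi=\gamma(1-\theta)B\,\frac{\alpha_-}{\alpha_+},\qquad \Psi=\gamma\theta B^{-1}\frac{\alpha_+}{\alpha_-}.$$

At $\tau=0$ this is the Geronimo–Case–Borodin–Okounkov formula, and our proof follows the operator approach of Basor and Widom [15]. A related time-dependent formula for the XX chain, which is the case $\varphi=0$, was obtained from thermal form factors in Ref. [16].

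We use three standard facts [17].

- The commutator of $P$ with a function analytic near the circle is trace class.
- $\det(e^{Y'}e^{-Y})=e^{\mathrm{tr}(Y'-Y)}$ whenever $Y'-Y$ is trace class.
- The Toeplitz operators $\mathcal T(f)=PfP$ satisfy $\det[\mathcal T(\alpha)\mathcal T(\alpha^{-1})]=E$.

To prove Eq. (10), consider

$$R=(\alpha_-Q+\zeta\alpha_+^{-1}P)\,\alpha_-^{-1}=a^{-1}+(a-1)\zeta\alpha_+^{-1}Q\,\alpha_-^{-1}.$$

It satisfies $(Q+aP)R=1$, and its range is the kernel of $\langle0|$. Put $\Theta=BRb$. The operator in Eq. (8) is then $XB^{-1}Z\hat B$, with

$$X=\hat U\begin{pmatrix}Q+aP\\ \langle0|\end{pmatrix},\qquad Z=\big(1+\Theta P,\ \ \Theta|0\rangle\big),$$

and $X$ is invertible. Consequently

$$(w-1)\,g=\det(\hat BXB^{-1}X^{-1})\,\det(XZ). \tag{11}$$

The first determinant is unchanged if $X$ is replaced by an invertible operator that differs from it by a trace-class term. We choose $Ve^{\ell P}$. Here $V$ fixes $|j\rangle$ for $j<0$, sends $|0\rangle$ to the extra basis vector, and sends $|j\rangle$ to $|j-1\rangle$ for $j>0$. The determinant splits into the two factors

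$$\det(\hat BVB^{-1}V^{-1})=(-1)^xe^{-\tau\mu},$$

$$\det(Be^{\ell P}B^{-1}e^{-\ell P})=e^{\mathrm{tr}\,\ell(BPB^{-1}-P)}=e^{x\ell_0+\tau t(\ell_1-\ell_{-1})}.$$

In the first line, each power of $\zeta$ in $B$ produces a transposition, and $e^{-\tau\epsilon}$ contributes through one diagonal element of $\epsilon$. In the second we used $\mathrm{tr}\,\ell[f,P]=\sum_rr\ell_rf_{-r}$. The terms proportional to $\tau$ add up to $\tau\int\epsilon\,d\varrho$.

In the second determinant of Eq. (11), replace the last column of $Z$ by column $0$ minus the last column. This turns it into $|0\rangle$ and reverses the sign of the determinant. The resulting operator is the identity on the range of $Q$. Its remaining block is

$$\begin{pmatrix}wPaP(1+\Theta)P&wPa|0\rangle\\ \langle0|(1+\Theta)P&1\end{pmatrix}.$$

We have $P-|0\rangle\langle0|=\zeta P\zeta^{-1}$ and $1+Bb/a=1/(wa)$. The Schur complement of the entry $1$ is therefore

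$$w\,\mathcal T(\alpha)\,P\zeta^{-1}(1+\Theta)P=\mathcal T(\alpha)\,\mathcal T(\alpha_-^{-1})\,(1+K)\,\mathcal T(\alpha_+^{-1}).$$

Since $\mathcal T(\alpha_-^{-1})\mathcal T(\alpha_+^{-1})=\mathcal T(\alpha^{-1})$, we get $\det(XZ)=-E\det(1+K)$. This proves Eq. (10).

## IV. Low temperature limit

Fix $u$, and let $\varphi$ range over a compact subset of the strip $|\mathrm{Re}\,\varphi|<\pi$. The constants $c,c'$ below are independent of $T$ and $x$. Put

$$\Delta=\nu_+^2+\nu_-^2=\frac12+\frac{\varphi^2}{2\pi^2}.$$

We show that, for small $T$ and all $x\ge0$,

$$|g|\le c\,\big|\delta^{\Delta}e^{i\varphi nx}\big|\,e^{cTx}. \tag{12}$$

We also show that, for $T\to0$ and $Tx\to0$, uniformly in $\varphi$,

$$g=A(\varphi)\left(\frac{\pi T}{v\sin\pi u}\right)^{\Delta}e^{i\varphi nx}\,[1+o(1)], \tag{13}$$

$$A(\varphi)=\frac{(2\sin k_F)^{2\nu_+\nu_-}}{2\cos(\varphi/2)}\prod_\pm G_B(1+\nu_\pm)\,G_B(1-\nu_\pm).$$

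**Explicit factors.** On each half circle, $|d\varrho|\le c'e^{-c|\xi|}|d\xi|$, and the mass is $\nu_\pm+O(e^{-c/T})$. By Eq. (9) the density converges to

$$\frac{d\varrho_\nu}{d\xi}=\int_0^\nu\frac{d\nu'}{4\cosh^2(\xi/2-i\pi\nu')},\qquad \nu=\nu_\pm .$$

Its Fourier transform is

$$\int e^{iq\xi}\,d\varrho_\nu=e^{-\pi\nu q}\,\frac{\sinh\pi\nu q}{\sinh\pi q}, \tag{14}$$

so its first moment is $i\pi\nu^2$. Averaging $\ell$ over the circle, with its two steps of width $O(T)$, gives the first of the following relations. The moment gives the second:

$$-e^{\ell_0}=e^{i\varphi n+O(T)},\qquad \tau\!\int\!\epsilon\,d\varrho\to i\pi u(\nu_+^2-\nu_-^2)=iu\varphi. \tag{15}$$

Next take $\zeta$ and $\zeta'$ on two admissible circles with $|\zeta'|<|\zeta|$. Summing the defining series gives

$$\ln\alpha_+(\zeta')=\int\ln(1-\zeta'/\zeta)\,d\varrho(\zeta),\qquad \ln E=\int\ln\alpha_+(\zeta')\,d\varrho(\zeta').$$

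If both points lie on the same half, $\ln(1-\zeta'/\zeta)-\ln\delta$ tends to

$$\ln[-i(\xi'-\xi)]=\int_0^\infty\frac{dq}{q}\left(e^{-q}-e^{iq(\xi'-\xi)}\right).$$

If they lie on different halves, $\ln(1-\zeta'/\zeta)$ tends to $\ln(1-e^{\pm2ik_F})$. In both cases the converging quantity is $O(\ln(2+|\xi|+|\xi'|))$. For different halves this holds because the points can approach each other only where $|\xi|$ is of order $1/\delta$.

Dominated convergence therefore applies. We insert Eq. (14) and use the classical integrals

$$\ln\frac{\Gamma(z)}{\Gamma(z-\nu)}=\int_0^\infty\frac{dq}{q}\left[\nu e^{-q}-e^{-qz}\,\frac{e^{q\nu}-1}{1-e^{-q}}\right],$$

$$\ln[G_B(1+\nu)G_B(1-\nu)]=\int_0^\infty\frac{dq}{q}\left[\nu^2e^{-2q}-\frac{\sinh^2\nu q}{\sinh^2q}\right].$$

Let $z=\tfrac12-i\xi/2\pi$, so that $\mathrm{Re}\,\nu<\mathrm{Re}\,z<1$. On the half circle with $\nu=\nu_\pm$ we obtain

$$\ln\alpha_+=\nu\ln\delta+O(\ln(2+|\xi|)),\qquad \delta^{-\nu}\alpha_+\to\text{const}\times\frac{\Gamma(z)}{\Gamma(z-\nu)}. \tag{16}$$

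In the same way,

$$E=(2\pi\delta)^\Delta(2\sin k_F)^{2\nu_+\nu_-}\prod_\pm G_B(1+\nu_\pm)G_B(1-\nu_\pm)\,[1+o(1)]. \tag{17}$$

**Fredholm determinant.** Write the matrix elements of $\Phi$ and $\Psi$ as integrals over $\zeta$ and $\zeta'$. The sums over sites in $\mathrm{tr}\,K^r$ are then geometric. They give $\det(1+K)=\det(1+\mathcal K\mathcal K^{\mathsf T})$, where

$$\mathcal K(\zeta,\zeta')=\frac{\sqrt{w\Phi(\zeta)}\,\sqrt{\Psi(\zeta')}}{\zeta-\zeta'}$$

acts with the measure $d\zeta/2\pi i$ on each circle. Explicitly,

$$\det(1+K)=\sum_{r\ge0}\frac1{r!^2}\oint\prod_{i=1}^r\frac{w\Phi(\zeta_i)\Psi(\zeta_i')\,d\zeta_i\,d\zeta'_i}{(2\pi i)^2}\left[\det\frac1{\zeta_i-\zeta'_j}\right]^2. \tag{18}$$

Both $(1-\theta)e^{-\tau\epsilon}$ and $\theta e^{\tau\epsilon}$ are $O(e^{-c|\xi|})$, because $0<u<1$. The distance enters only through $(\zeta'/\zeta)^x$, whose modulus is at most one.

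Split $\mathcal K$ into four blocks according to the half circles. In the two diagonal blocks the powers of $\delta$ from Eq. (16) cancel, so their Hilbert–Schmidt norms are bounded. In the off-diagonal blocks,

$$\frac{|d\zeta\,d\zeta'|}{|\zeta-\zeta'|^2}\le c\,\delta^2(1+|\xi|+|\xi'|)^2\,|d\xi\,d\xi'|,$$

while Eq. (16) contributes $\delta^{\pm2\varphi/\pi}$. Their squared norms are thus $O(\delta^{2-2|\mathrm{Re}\,\varphi|/\pi})$ and tend to zero.

It follows that $|\det(1+K)|\le\exp\|\mathcal K\|_2^2$ is bounded uniformly in $x\ge0$. Together with Eqs. (10), (15) and (17), this proves Eq. (12).

If also $Tx\to0$, the diagonal blocks converge in Hilbert–Schmidt norm by dominated convergence. The determinant then tends to a product $D_+D_-$. Each factor is the series (18), with $\zeta,\zeta'$ replaced by $z,z'$ on vertical lines $\mathrm{Re}\,\nu<\mathrm{Re}\,z<\mathrm{Re}\,z'<1$. Using Eqs. (9) and (16), together with $w\gamma^2=-4\sin^2\pi\nu$ and $\cosh(\xi/2)=\sin\pi z$, we find the weight

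$$w\Phi\Psi\to-\frac{\sin^2\pi\nu}{\pi^2}\,\frac{\Gamma(1-z)^2\,\Gamma(z-\nu)}{\Gamma(1-z+\nu)}\,\frac{\Gamma(z')^2\,\Gamma(1-z'+\nu)}{\Gamma(z'-\nu)}\,e^{\pm i\pi(1-2u)(z-z')}.$$

By Stirling's formula, $D_\pm$ is analytic in the strip $0<\mathrm{Re}\,u<1$. For $\pm\mathrm{Im}\,u>0$ we can close the $z$ contours to the left and the $z'$ contours to the right. The poles are $z=\nu-j$ and $z'=\nu+1+l$, with integers $j,l\ge0$. Each pair contributes the weight

$$\left[\frac{\sin\pi\nu}{\pi}\,\frac{\Gamma(1+j-\nu)\,\Gamma(1+l+\nu)}{j!\,l!}\right]^2e^{\pm2\pi iu(j+l+1)},$$

and $z'-z=j+l+1$.

The bracket divided by $j+l+1$ equals $(-1)^j$ times the hook Schur function $s_{(l|j)}$, evaluated with all power sums equal to $\nu$. Giambelli's formula $s_\lambda=\det s_{(l_i|j_{i'})}$ turns the series into a sum over partitions $\lambda$. Cauchy's identity then gives

$$D_\pm=\sum_\lambda s_\lambda^2\,e^{\pm2\pi iu|\lambda|}=\left(1-e^{\pm2\pi iu}\right)^{-\nu_\pm^2}.$$

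This summation is known from $z$-measures and form-factor expansions [18]. By analyticity the result holds for real $u$, where

$$D_+D_-=(2\sin\pi u)^{-\Delta}\,e^{i\varphi(1/2-u)}.$$

Inserting this, Eqs. (15) and (17), and $1-w=2e^{i\varphi/2}\cos(\varphi/2)$ into Eq. (10) proves Eq. (13).

There are two independent checks. The value

$$A(0)=\pi\,G_B(\tfrac12)^4\sqrt{\tfrac12\sin k_F}$$

equals $0.2942$ at $n=1/2$, which is the known amplitude of the XX chain [19]. For $\varphi\to\pi$ we get $\Delta\to1$ and $A\to1/2\pi$, the contribution of one free Fermi point.

## V. Optical conductivity

We first carry out the integral (5). Let $\Lambda=\ln(t/T)$.

The bound (12) does not cover the endpoints $\mathrm{Re}\,\varphi=\pm\pi$, which are equivalent by periodicity. To treat them, consider the analytic function $g\,e^{-i\varphi nx-cTx}$ on the rectangle $|\mathrm{Re}\,\varphi-\pi|\le\varepsilon$, $|\mathrm{Im}\,\varphi|\le1$. On the vertical sides it is $O(T^{0.9})$ for $\varepsilon\le0.1$, by Eq. (12). On the horizontal sides it is $O(1)$, by Eqs. (6) and (12).

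Fix $\varepsilon$ so small that the horizontal sides have harmonic measure below $1/6$ at all points with $|\mathrm{Im}\,\varphi|\le1/2$. By the two-constants theorem, the function is $O(T^{3/4})$ at those points.

Now shift the contour in Eq. (5) to $\mathrm{Im}\,\varphi=\Lambda^{-1/2}$. For small $T$ this crosses no pole. The estimate just obtained and the Gaussian factor $\delta^{\varphi^2/2\pi^2}$ in Eq. (12) give, for all $x$,

$$|G_s(x,\tau)|\le c\,\sqrt{T/\Lambda}\;e^{-n|x|/2\sqrt\Lambda}. \tag{19}$$

For $x=O(\sqrt\Lambda)$, rescale $\varphi$ by $\sqrt\Lambda$ and use Eq. (13). Dominated convergence leaves a Gaussian integral, with the result

$$G_s=p_s^{1-u}\,\frac{1-p_s}{1+p_s}\,A(0)\sqrt{\frac{\pi}{2\Lambda}}\left(\frac{\pi T}{v\sin\pi u}\right)^{1/2}\left[e^{-k_F^2x^2/2\Lambda}+o(1)\right]. \tag{20}$$

The disordered spins thus confine the propagator to about $\sqrt\Lambda$ sites, far less than the thermal length $v/T$. Its time dependence is that of an SYK fermion.

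The interchain current is $j_\perp=it_\perp\sum(c^\dagger_{j,l+1,s}c_{j,l,s}-\text{H.c.})$. At order $t_\perp^2$ the chains are independent, and each conserves its number of electrons of either spin. Cyclicity of the trace gives $\langle c_{xs}(\tau)c^\dagger_{0s}\rangle=G_s(x,\beta-\tau)$. Hence

$$\frac1\pi\int d\omega\,e^{-\omega\tau}C(\omega)=2t_\perp^2\sum_{s,x}G_s(x,\tau)\,G_s(x,\beta-\tau).$$

The bound (19) allows us to insert Eq. (20) and replace the sum by $\int dx\,e^{-k_F^2x^2/\Lambda}=\sqrt{\pi\Lambda}/k_F$. Since $A(0)^2/v=\pi^2G_B(\tfrac12)^8/4t$, we obtain for every $0<u<1$

$$\frac1{C_0}\int d\Omega\;e^{-u\Omega}\,C(\Omega T)\;\longrightarrow\;\frac{\pi}{\sin\pi u}=\int\frac{e^{-u\Omega}\,d\Omega}{1+e^{-\Omega}}, \tag{21}$$

with $C_0$ given by Eq. (4).

The passage to real frequencies rests on the positivity of $C$. If the Laplace transforms of positive measures converge on an open interval, the measures converge against continuous functions of compact support [20]. Equation (21) therefore implies

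$$C(\omega)\simeq\frac{C_0}{1+e^{-\beta\omega}},\qquad C(\omega)+C(-\omega)\simeq C_0. \tag{22}$$

The Kubo formula now gives Eq. (3), which completes the proof.

The flat quantity in this model is the *symmetrized* spectrum. The charge response therefore takes the form that Ref. [1] proposed for the spins. Equations (1) and (3) share the $1/\omega$ tail, but Eq. (3) has no cusp at $\omega=0$, and its d.c. value is half as large.

If the d.c. conductivity is defined by averaging over $|\omega|<\Omega T$, with $\Omega\to0$ after $T\to0$, the resistivity at $m=0$ is

$$\rho\simeq\frac{2T}{C_0}\approx74.7\,\frac{n\,t}{t_\perp^2}\;T\sqrt{\ln(t/T)}. \tag{23}$$

The Fermi velocity has cancelled. The doping enters only through the factor $n$, and no critical doping is needed.

## VI. Spin susceptibility

Take $\vec q=(0,q)$, perpendicular to the chains. Then $S^z_{\vec q}$ commutes with the intrachain Hamiltonian, and its time derivative is the lattice divergence of the spin current $(j_{\perp\uparrow}-j_{\perp\downarrow})/2$.

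At order $t_\perp^2$, currents of different spin, or between different pairs of chains, are uncorrelated. The spin correlation spectrum, normalized like $C$, therefore satisfies

$$\omega^2S(\vec q,\omega)=\sin^2(q/2)\,C(\omega).$$

For frequency windows bounded away from zero on the scale $T$, Eq. (22) gives

$$\chi''(\vec q,\omega)\simeq\tanh\left(\frac{\omega}{2T}\right)\frac{C_0\sin^2(q/2)}{\omega^2}. \tag{24}$$

At these wave vectors the symmetrized spin spectrum depends on $T$ only through the logarithm in $C_0$.

At $m=0$ the uniform susceptibility is $n/4T$ and the spin conductivity is $\sigma/4$. The spin diffusion constant defined by their ratio is $C_0/2n$, again independent of $T$ up to the logarithm. We make no claim about the local spin spectrum, which also involves motion along the chains.

## VII. Entropy

The spin-charge factorization gives the entropy per site as

$$s=n\,s_0(m)+O(T),\qquad s_0=-\sum_sp_s\ln p_s .$$

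The entropy per spin $s_0$ can be varied at fixed doping by a Zeeman splitting $h$, with $m=\tanh(h/2T)$. This leaves the charge sector unchanged. Evaluating the sum in Eq. (4), we find

$$\kappa(m)=\frac19\left[1-\left(\frac{8m^2}{9-m^2}\right)^2\right]. \tag{25}$$

Both $\kappa$ and $s_0$ decrease strictly with $|m|$ and vanish at $|m|=1$. The law (3) thus holds for every nonzero spin entropy, and its amplitude is a strictly increasing function of that entropy. At $|m|=1$ the electrons are free, and the whole response collapses into a Drude peak. For this model, the link between universality and entropy suggested in Ref. [1] is therefore exact.

Equation (25) also fixes the Zeeman magnetoresistance, which in the scaling limit depends on $h/T$ alone. Its quadratic term vanishes, and $\Delta\rho/\rho\approx\frac{4}{81}(h/T)^4$ for $h\ll T$.

## VIII. Conclusions

We have derived a flat current spectrum, $\omega/T$ scaling and a nearly linear resistivity from a clean nearest-neighbor model of spin-1/2 electrons, in the thermodynamic limit and for $T\ll t$. The constraint of no double occupancy and a finite spin entropy are sufficient. Compared with the numerical law (1), the exact result has a different scaling function, carries a factor $[\ln(t/T)]^{-1/2}$, and has an amplitude known at every doping and polarization.

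The proof covers interchain transport at $J=0$ and order $t_\perp^2$, with spectra integrated over windows proportional to $T$. It does not treat the isotropic lattice at finite $J$ studied in Ref. [1].

Power counting with Eq. (20) suggests that the expansion parameter is $t_\perp^2/tT$. We therefore expect Eq. (3) to describe the range $J,\,t_\perp^2/t\ll T\ll t$, and to give way to a more coherent state at lower temperature. This estimate of the range is not proved here.
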